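\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lth}{Theorem}
\renewcommand{\thelth}{\Alph{lth}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Adm}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\chr}{\mathbf{1}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Fth}{\widehat}

\title[Nondoubling decomposition by one stopping time]{The nondoubling Calder\'on--Zygmund decomposition\\by one stopping time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Calder\'on--Zygmund decomposition of Conde Alonso, Martini and Vallarino, in which the good part is bounded although the measure need not be doubling. We select a set when the average of the function on it, plus the density already deposited there by earlier selections, exceeds the given height. This rule, a variant of an idea of Gundy, bounds the good part directly. No maximal inequality, higher integrability estimate or iteration of the decomposition is needed. The bad terms come from restrictions of the function to disjoint sets, and this also yields a short proof that the associated atomic Hardy spaces do not depend on the exponent of the atoms.
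\end{abstract}

\maketitle

\section{Introduction}

Many estimates near $L^1$ begin by flattening a function on the sets where it is concentrated. In the Calder\'on--Zygmund decomposition at height $\lambda$, these sets are the maximal dyadic cubes on which the average of $|f|$ exceeds $\lambda$, and on each of them $f$ is replaced by its average. The resulting function is bounded by a multiple of $\lambda$ because a cube and its parent have comparable measures.

For a general measure, the remedy is to spread the mass of a selected cube over its parent. This was done in \cite{LSMP} with two kinds of bad terms, and in \cite{CP19,CCP,CPW} with only one. Since the parents may be nested, the contributions pile up. The good part then lies in $L^p$ for all finite $p$, and in martingale BMO \cite{CPW}, but it can be unbounded (see Remark \ref{rem:example}).

Conde Alonso, Martini and Vallarino \cite{CMV} recently showed that a bounded good part can be achieved with bad terms of the same shape. They work on \emph{Calder\'on--Zygmund spaces}, or CZ spaces. These are measure spaces $(X,\cE,m)$ with a family $\Adm$ of admissible sets, in which each $Q\in\Adm$ is partitioned into a family $\Ch(Q)$ of admissible children of arbitrary relative sizes; see Definition \ref{dfn:CZ}. Our purpose is to give a simpler proof of their decomposition theorem.

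\subsection*{The decomposition with a bounded good part}

Functions are complex-valued, $\chr_S$ is the indicator of $S$, and a quotient with denominator $m(X)=\infty$ is read as zero.

\begin{lth}\label{thm:main}
Let $(X,\cE,m,\Adm)$ be a CZ space, $f\in L^1(X)$ and $\lambda>\|f\|_1/m(X)$. Then one can write
\[
f=g+\sum_{j\in J}b_j,\qquad
b_j=a_j-\left(\int_X a_j\,dm\right)\frac{\chr_{\Fth Q_j}}{m(\Fth Q_j)},
\]
where $J$ is finite or countable, $\Fth Q_j\in\Adm$, $Q_j\in\Ch(\Fth Q_j)$, and $a_j=f\chr_{F_j}$ for pairwise disjoint measurable sets $F_j\subseteq Q_j$, in such a way that
\[
\|g\|_\infty\le 8\lambda,\qquad
\|g\|_1\le\|f\|_1,\qquad
\sum_{j\in J}m(Q_j)\le\frac{2\|f\|_1}{\lambda},\qquad
\sum_{j\in J}\|a_j\|_1\le\|f\|_1.
\]
Each $b_j$ is zero outside $\Fth Q_j$ and has integral zero, and $\sum_{j}\|b_j\|_1\le2\|f\|_1$.
\end{lth}

This contains the first theorem of \cite{CMV}. There the five constants $8,1,2,1,2$ are replaced by an unspecified absolute constant and $4,2,2,4$, and $a_j$ is only asserted to be an integrable function supported in $Q_j$.

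\subsection*{The stopping rule and earlier work}

The proof in \cite{CMV} selects sets by the classical rule, with the help of a maximal function. An estimate for the overlap of the parents, taken from \cite{LSMP}, puts the good part in $L^2$. The good part is then truncated, what is cut off is decomposed again at half the height, and this is repeated infinitely often.

We keep the formulas of \cite{CPW} for the good and bad terms and change only the selection. Going down through the generations of an admissible set, we select $Q$ as soon as
\begin{equation}\label{eq:rule}
\frac1{m(Q)}\int_Q|f|\,dm+\bigl(\text{density deposited on $Q$ at earlier steps}\bigr)>\lambda.
\end{equation}
The deposits cannot pile up, because a set that has received too much is itself selected and receives nothing at later steps. The additional selections are cheap, because the total mass deposited is at most $\|f\|_1$. Proposition \ref{prp:local} makes these two statements precise. The only outside result it uses is the martingale convergence theorem, which is used in \cite{CMV} too. We pass from one admissible set to the whole space by the splitting used in \cite{CMV}.

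The idea of stopping when the deposits become large is due to Gundy \cite{Gu}. His three-term decomposition of a martingale has a bounded part, and is built from two stopping times. One is the first passage above $\lambda$, and the other watches the sum of the conditional expectations of the jumps at that passage; see \cite{HZ} for a recent variant. As recalled in \cite{PR}, Burkholder's version needs only one stopping time but gives up the $L^\infty$ bound. Rule \eqref{eq:rule} merges Gundy's two conditions into one and applies it to the sets actually selected. It thus retains the $L^\infty$ bound while producing a single kind of bad term. We do not know of an earlier appearance of the rule in this form.

\subsection*{Atomic Hardy spaces}

The explicit form of the $a_j$ also shortens part of the Hardy space theory. Let $H^{1,q}(X)$, $1<q\le\infty$, be the atomic spaces of \cite{CMV}, recalled in Section \ref{sec:hardy}.

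\begin{lth}\label{thm:hardy}
Let $(X,\cE,m,\Adm)$ be a CZ space and $1<q<\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item\label{en:split} If $f\in L^q(X)$ and $\lambda>\|f\|_q/m(X)^{1/q}$, then $f=g+b$ with
\[
\|g\|_\infty\le9\lambda,\qquad \|b\|_{H^{1,q}}\le2\lambda^{1-q}\|f\|_q^q.
\]
\item\label{en:equiv} $H^{1,q}(X)=H^{1,\infty}(X)$, and
\[
\|f\|_{H^{1,q}}\le\|f\|_{H^{1,\infty}}\le18\cdot4^{1/(q-1)}\|f\|_{H^{1,q}}.
\]
\end{enumerate}
\end{lth}

Up to the constants, both statements are in \cite[Section 3]{CMV}. There \ref{en:equiv} comes from a John--Nirenberg inequality and duality, by way of an auxiliary class of atoms, and \ref{en:split} comes from real interpolation and Wolff's reiteration theorem. Here \ref{en:split} is Theorem \ref{thm:main} applied to a truncation of $f$, and \ref{en:equiv} follows from \ref{en:split} by the classical iteration of Coifman and Weiss \cite[Theorem A]{CW}. We do not revisit the results of \cite{CMV} on BMO, singular integrals or flow trees.

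\smallskip
Section \ref{sec:CZ} recalls the setting and contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:hardy} deduces Theorem \ref{thm:hardy}.

\section{Calder\'on--Zygmund spaces}\label{sec:CZ}

\subsection{Admissible sets and averages}

The following definition is that of \cite{CMV}.

\begin{dfn}\label{dfn:CZ}
A \emph{CZ space} consists of a measure space $(X,\cE,m)$ and a family $\Adm\subseteq\cE$ of \emph{admissible sets} such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $0<m(Q)<\infty$ for every $Q\in\Adm$;
\item\label{en:exh} $X$ is the union of an increasing sequence of admissible sets;
\item every $Q\in\Adm$ comes with a finite or countable partition $\Ch(Q)\subseteq\Adm$ into \emph{children};
\item\label{en:gen} for every $R\in\Adm$, each measurable subset of $R$ lies in the $m$-completion of the $\sigma$-algebra on $R$ generated by $\Ch^*(R)=\bigcup_{n\ge0}\Ch^n(R)$.
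\end{enumerate}
Here $\Ch^0(R)=\{R\}$, and $\Ch^{n+1}(R)$ consists of the children of the sets in $\Ch^n(R)$.
\end{dfn}

Fix $R\in\Adm$. The generations $\Ch^n(R)$ are successively finer partitions of $R$. For $u\in L^1(R)$ put
\[
\EE_nu=\sum_{Q\in\Ch^n(R)}\left(\frac1{m(Q)}\int_Qu\,dm\right)\chr_Q.
\]
L\'evy's upward theorem \cite[Theorem 14.2]{Wi} says that, on a probability space, the conditional expectations of an integrable function with respect to an increasing sequence of $\sigma$-algebras converge almost everywhere to its conditional expectation with respect to the $\sigma$-algebra they generate. By \ref{en:gen}, it gives
\begin{equation}\label{eq:levy}
\EE_nu\to u\qquad\text{a.e.\ on }R.
\end{equation}

\subsection{Construction of the decomposition}

We first treat a function supported in one admissible set.

\begin{prp}\label{prp:local}
Let $R\in\Adm$, let $f\in L^1(X)$ be zero outside $R$, and let $\lambda>0$ satisfy $\|f\|_1\le\lambda\,m(R)$. There is a disjoint family $\cQ\subseteq\Ch^*(R)$, each $Q\in\cQ$ being a child of some $\Fth Q\in\Ch^*(R)$, such that the set $\Omega=\bigcup_{Q\in\cQ}Q$ and the function
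\begin{equation}\label{eq:g}
g=f\chr_{R\setminus\Omega}+\sum_{Q\in\cQ}\left(\int_Qf\,dm\right)\frac{\chr_{\Fth Q}}{m(\Fth Q)}
\end{equation}
satisfy
\[
\|g\|_1\le\|f\|_1,\qquad m(\Omega)\le\frac{2\|f\|_1}{\lambda},\qquad \|g\|_\infty\le2\lambda.
\]
\end{prp}

\begin{proof}
We work on $R$. Start with $U_0=R$ and $d_0=h_0=0$, and for $n\ge1$ define in turn
\begin{align*}
h_n&=d_0+\dots+d_{n-1}, & S_n&=\{x\in U_{n-1}:\EE_n|f|(x)+h_n(x)>\lambda\},\\
U_n&=U_{n-1}\setminus S_n, & d_n&=\EE_{n-1}(|f|\chr_{S_n}).
\end{align*}
Thus $S_n$ is the part selected at step $n$, $d_n$ is its mass spread over the parents, and $U_n$ is the part not yet selected. The $S_n$ are disjoint and, by induction, $S_n$ and $U_n$ are unions of sets of $\Ch^n(R)$. Let $\cQ$ consist of the sets $Q\in\Ch^n(R)$ contained in $S_n$, for all $n\ge1$, and let $\Fth Q$ be the set of $\Ch^{n-1}(R)$ containing $Q$. Then $\Omega=\bigcup_nS_n$, and $h=\sum_nd_n$ satisfies
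\begin{equation}\label{eq:h}
|g|\le|f|\chr_{R\setminus\Omega}+h,\qquad \int_Rh\,dm=\int_\Omega|f|\,dm.
\end{equation}
In particular $\|g\|_1\le\|f\|_1$.

Next, by the definition of $S_n$,
\[
\lambda\,m(S_n)\le\int_{S_n}(\EE_n|f|+h_n)\,dm\le\int_{S_n}(|f|+h)\,dm.
\]
Summing over $n$ and using \eqref{eq:h}, we get $\lambda\,m(\Omega)\le2\|f\|_1$.

Finally, for every $n\ge0$ we have
\begin{equation}\label{eq:key}
\EE_n|f|+h_n\le\lambda\quad\text{on }U_n,\qquad\qquad d_{n+1}\le\chr_{U_n}\EE_n|f|.
\end{equation}
The first inequality is the hypothesis if $n=0$, and the definition of $U_n$ otherwise. The second holds because $S_{n+1}\subseteq U_n$ and $U_n$ is a union of sets of $\Ch^n(R)$. Together they show that $d_n\le\lambda$ for all $n$.

On $R\setminus\Omega=\bigcap_nU_n$, let $n\to\infty$ in the first inequality of \eqref{eq:key}. By \eqref{eq:levy}, this gives $|f|+h\le\lambda$ a.e.\ there. On $S_{n+1}=U_n\setminus U_{n+1}$, the second inequality shows that $d_k=0$ for $k\ge n+2$, so
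\[
h=d_n+h_n+d_{n+1}\le d_n+\bigl(h_n+\EE_n|f|\bigr)\le2\lambda.
\]
By \eqref{eq:h}, $|g|\le2\lambda$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\|f\|_1<\lambda\,m(X)$, the sequence in Definition \ref{dfn:CZ}\ref{en:exh} has a subsequence $R_0\subseteq R_1\subseteq\cdots$ with
\[
\|f\|_1\le\lambda\,m(R_0),\qquad \|f\chr_{X\setminus R_k}\|_1\le4^{-k-1}\|f\|_1\quad(k\ge0).
\]
Put $R_{-1}=\emptyset$ and $f_k=f\chr_{R_k\setminus R_{k-1}}$. Then $\|f_k\|_1\le4^{-k}\|f\|_1\le4^{-k}\lambda\,m(R_k)$, so Proposition \ref{prp:local} applies to $f_k$ on $R_k$ at height $2^{1-k}\lambda$. Call its output $\cQ_k$ and $g_k$.

Let $g=\sum_kg_k$ and $J=\{(k,Q):k\ge0,\ Q\in\cQ_k\}$. For $j=(k,Q)$ set $Q_j=Q$, $\Fth Q_j=\Fth Q$ and $F_j=Q\setminus R_{k-1}$, so that $a_j=f\chr_{F_j}=f_k\chr_Q$. The $F_j$ are pairwise disjoint, whence $\sum_j\|a_j\|_1\le\|f\|_1$. The assertions about the $b_j$ follow from this and their definition. By \eqref{eq:g}, $f_k=g_k+\sum_{Q\in\cQ_k}b_{(k,Q)}$, and summing over $k$ gives $f=g+\sum_jb_j$. Lastly,
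\begin{gather*}
\|g\|_1\le\sum_{k\ge0}\|f_k\|_1=\|f\|_1,\qquad
\|g\|_\infty\le\sum_{k\ge0}2\cdot2^{1-k}\lambda=8\lambda,\\
\sum_{j\in J}m(Q_j)\le\sum_{k\ge0}\frac{2\cdot4^{-k}\|f\|_1}{2^{1-k}\lambda}=\frac{2\|f\|_1}{\lambda}.\qedhere
\end{gather*}
\end{proof}

\begin{rem}\label{rem:example}
The term $h_n$ cannot be dropped from the definition of $S_n$, even for the dyadic subintervals of $[0,1)$ with Lebesgue measure. Take $\lambda=1$, and let $f=3/2$ on the intervals $I_n=[2^{-n-1},2^{-n})$ with $n$ even and $f=0$ elsewhere. The average of $f$ on $[0,2^{-n})$ is $1$ or $1/2$, so the classical rule selects exactly the $I_n$ with $n$ even. Each of them deposits the density $3/4$ on $[0,2^{-n})$, and the function \eqref{eq:g} is unbounded near $0$.
\end{rem}

\begin{rem}
The estimate $\|g\|_p^p\le(8\lambda)^{p-1}\|f\|_1$, $1\le p<\infty$, is immediate from Theorem \ref{thm:main}. An estimate of this type is all that the proof of the weak-type $(1,1)$ criterion in \cite{CMV} requires of the good part. Hence the higher integrability lemma is not needed for that criterion either.
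\end{rem}

\section{Hardy spaces}\label{sec:hardy}

Let $1<q\le\infty$ and $1/q+1/q'=1$. Following \cite{CMV}, we call
\begin{equation}\label{eq:atom}
a-\left(\int_Xa\,dm\right)\frac{\chr_{\Fth Q}}{m(\Fth Q)}
\end{equation}
a \emph{$q$-atom} if $\Fth Q\in\Adm$, $Q\in\Ch(\Fth Q)$, $a$ is zero outside $Q$, and $\|a\|_q\le m(Q)^{-1/q'}$. By H\"older's inequality, atoms have $L^1$ norm at most $2$, and every $\infty$-atom is a $q$-atom. A \emph{$q$-atomic sum} is a series $\sum_ic_i\alpha_i$, with $q$-atoms $\alpha_i$ and scalars $c_i$, whose \emph{cost} $\sum_i|c_i|$ is finite. The space $H^{1,q}(X)$ consists of the functions represented in $L^1(X)$ by such sums, and its norm is the infimum of the costs.

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
\ref{en:split}. The function $u=f\chr_{\{|f|>\lambda\}}$ satisfies
\[
\|u\|_1\le\lambda^{1-q}\|f\|_q^q<\lambda\,m(X).
\]
Write $u=g_0+\sum_jb_j$ by Theorem \ref{thm:main}, and put $g=g_0+f-u$ and $b=\sum_jb_j$. Then $\|g\|_\infty\le9\lambda$. Each $b_j$ is $m(Q_j)^{1/q'}\|u\chr_{F_j}\|_q$ times a $q$-atom. As the $F_j$ are disjoint, H\"older's inequality bounds the cost of $\sum_jb_j$ by
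\begin{equation}\label{eq:cost}
\Bigl(\sum_jm(Q_j)\Bigr)^{1/q'}\|f\|_q
\le\bigl(2\lambda^{-q}\|f\|_q^q\bigr)^{1/q'}\|f\|_q
\le2\lambda^{1-q}\|f\|_q^q.
\end{equation}

\ref{en:equiv}. The first inequality holds because $\infty$-atoms are $q$-atoms. For the second, let $K=4^{1/(q-1)}$ and consider a $q$-atom \eqref{eq:atom}. The set $Q$, with admissible sets $\Ch^*(Q)$, is itself a CZ space, and its atoms extended by zero are atoms of $X$. Apply \ref{en:split} in this space to $a$, with
\[
\lambda=K/m(Q)>\|a\|_q/m(Q)^{1/q}.
\]
We obtain $a=g+b$, where $g$ is zero outside $Q$ and $\|g\|_\infty\le9K/m(Q)$. By \eqref{eq:cost}, $b$ is a $q$-atomic sum of cost at most $2K^{1-q}=1/2$. Since $b$ has integral zero, the atom \eqref{eq:atom} equals
\[
\left[g-\left(\int_Xg\,dm\right)\frac{\chr_{\Fth Q}}{m(\Fth Q)}\right]+b,
\]
and the bracket is $9K$ times an $\infty$-atom.

Consequently, a $q$-atomic sum of cost $M$ splits into an $\infty$-atomic sum of cost at most $9KM$ and a $q$-atomic remainder of cost at most $M/2$. Repeat this on the remainder. After $n$ steps the remainder has $L^1$ norm at most $2^{1-n}M$, so in the limit we obtain an $\infty$-atomic sum of cost at most $18KM$ representing the same function.
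\end{proof}

\end{document}
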